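\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\newtheorem{ntn}[lma]{Notation}

\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\andSep}{\quad\text{and}\quad}
\DeclareMathOperator{\ad}{ad}

\title[Commutators and square-zero elements]{Commutators in C*-algebras are sums of square-zero elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

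\begin{abstract}
We prove that every commutator in a \ca{} is a sum of square-zero elements, with a universal bound on the number of summands. This answers a question of Robert.

As applications, we show that the commutator subgroups of the identity components of the invertible and unitary groups are perfect and have elementary generators, and that the algebraic ideal generated by the commutators in a finitely generated \ca{} is closed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kaplansky, every noncommutative \ca{} contains a nonzero element of square zero; see \cite[2.12.21]{Dix77}. Such elements are commutators, and in many algebras they account for all commutators. For instance, Pearcy and Topping \cite{PeaTop67} wrote every operator on an infinite-dimensional Hilbert space as a sum of five square-zero operators. For related results in \ca{s} with enough projections, we refer to Marcoux's survey \cite{Mar10}.

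In an arbitrary \ca{} $A$, commutators and square-zero elements have the same \emph{closed} linear span \cite{AEVBS16,Rob16}. However, the linear span $[A,A]$ of the commutators need not be closed, and the algebraic problem is more delicate. Robert asked in \cite[Question~2.5]{Rob16} whether $[A,A]$ is always spanned by square-zero elements, and whether the span of these elements is at least a Lie ideal. He proved this for unital \ca{s} without characters \cite[Theorem~4.2]{Rob16}, with a number of summands that depends on the algebra. Gardella and Thiel \cite{GarThi23} treated zero-product balanced algebras. To our knowledge, the general case has remained open. For example, neither result covers the full group \ca{} of a nonabelian free group.

We answer both parts of the question positively.

\begin{thmIntro}[\ref{thm:Main}]
There is a natural number $K$ such that, for all elements $a,b$ of any \ca{}, the commutator $ab-ba$ is a sum of $K$ square-zero elements of $C^*(a,b)$, each of norm at most $\|a\|\|b\|$.
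\end{thmIntro}

Part of our argument has a parallel in the theory of soft operators of Thiel and Vilalta \cite{ThiVil23}. They obtain soft elements as geometrically weighted sums of orthogonal positive elements, each in the closed ideal generated by the next \cite[Lemma~5.11]{ThiVil23}. Softness yields two orthogonal elements generating large ideals, which is a hereditary form of the $2$-splitting property of Kirchberg and R{\o}rdam \cite{KirRor15}, and such splittings yield weak divisibility, hence square-zero elements; see \cite[Theorem~5.14 and Proposition~7.4]{ThiVil23}.

We also pass from weighted sums through splittings to square-zero elements, but modulo a nonclosed ideal and without orthogonality. Our weighted sums are integrals $\int_0^\infty e^{-tz}me^{-tz^*}dt$ of Cuntz equivalent copies of a positive element $m$. These need not be soft. Nevertheless, a suitable product of two of them anticommutes with a unitary modulo $m$, and this forces the required splitting. We deduce in Section~\ref{sec:Ideal} that commutators and square-zero elements generate the same algebraic ideal.

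Two further steps lead from ideals to linear spans. In Section~\ref{sec:Lie}, a similarity argument shows that the span of the square-zero elements is a Lie ideal. In Section~\ref{sec:Main}, the von Koch curve is used to move one entry of a commutator into the commutator ideal.

The last two sections contain applications. The first is a multiplicative counterpart of Theorem~A, which builds on Robert's approach to normal subgroups in \cite{Rob19}. No closures are taken in its statement.

\begin{thmIntro}[\ref{thm:Groups}]
Let $A$ be a unital \ca{}, and let $G_0(A)$ and $U_0(A)$ be the identity components of its invertible and unitary groups. Their commutator subgroups are generated by the elements $1+x$ and $e^{x-x^*}$, respectively, where $x^2=0$. Both commutator subgroups are perfect.
\end{thmIntro}

The second is reminiscent of the theorem of Nikolov and Segal \cite{NikSeg07} that finitely generated profinite groups have closed commutator subgroups.

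\begin{thmIntro}[\ref{thm:Closed}]
In a finitely generated \ca{}, the algebraic ideal generated by the commutators is closed.
\end{thmIntro}

\section{The ideal generated by square-zero elements}
\label{sec:Ideal}

The goal of this section is Theorem~\ref{thm:Ideal}, which identifies the commutator ideal with the ideal generated by the square-zero elements. The main step is Proposition~\ref{prp:Hull}.

\begin{ntn}
Ideals are two-sided and are linear subspaces, but they need not be closed. For a \ca{} $A$, we let $V(A)$ be the set of finite sums of square-zero elements, which is a self-adjoint subspace, and we let $N(A)$ be the ideal that it generates. The \emph{commutator ideal} is the ideal generated by $[A,A]$. None of these four sets changes when a unit is adjoined. We therefore assume that $A$ is unital in Sections~\ref{sec:Ideal} and~\ref{sec:Lie}.

We regard $A$ as acting in its universal representation, and kernels of elements refer to this representation. Every closed left ideal is an intersection of left kernels of states \cite[Theorem~2.9.5]{Dix77}. Thus, for $x,y\in A$,
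\begin{equation}
\label{eq:Kernel}
\ker x\subseteq\ker y \quad\Longrightarrow\quad y\in\overline{Ax}.
\end{equation}

If $x=v|x|$ is the polar decomposition in $A^{**}$, then $vc\in A$ for all $c\in\overline{|x|A}$. If $x^2=0$, then $v^*v$ and $vv^*$ are orthogonal, and so $(vc)^2=0$ for all $c\in\overline{|x|A|x|}$.
\end{ntn}

The following ideals play the role of the $z$-ideals in rings of continuous functions \cite{GilJer60}. For the general theory of nonclosed ideals in \ca{s}, see \cite{GKT23}.

\begin{dfn}
An ideal of $A$ is \emph{saturated} if it is generated, as an ideal, by a family of hereditary sub-\ca{s}. For $a\in A_+$, we write $\langle a\rangle$ for the ideal generated by $\overline{aAa}$.
\end{dfn}

Clearly, sums of saturated ideals are saturated. The ideal $N(A)$ is saturated as well. Indeed, let $x=v|x|$ have square zero. Every positive $c\in\overline{|x|A|x|}$ equals $(vc^{1/2})^*(vc^{1/2})$ and thus lies in $N(A)$, while $x=(v|x|^{1/2})|x|^{1/2}$ lies in $\langle|x|\rangle$.

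\begin{lma}
\label{lma:Saturated}
Let $J\subseteq A$ be a saturated ideal, let $x\in J$, and let $y\in A$ satisfy $\ker x\subseteq\ker y$. Then $y,y^*\in J$.
\end{lma}
\begin{proof}
Write $x=\sum_{i=1}^n r_ib_is_i$, where $b_i$ lies in a hereditary sub-\ca{} $B_i\subseteq J$. If $c\in\overline{b_iA}$, then $cc^*\in B_i$ and $c\in|c^*|^{1/2}A$. Hence $\overline{b_iA}\subseteq J$.

Set $z_i:=b_is_i$ and $e:=\sum_i z_i^*z_i$. Then $\ker e\subseteq\ker y$. By \eqref{eq:Kernel}, the self-adjoint element $|y|^{1/4}$ belongs to $\overline{Ae}$, and hence to $\overline{eA}$. The elements $z_i(e+\varepsilon)^{-1/2}$ are contractions, and their products with any element of $eA$ converge as $\varepsilon\to0$. Therefore the norm limits
\[
c_i:=\lim_{\varepsilon\to0}z_i(e+\varepsilon)^{-1/2}|y|^{1/4}\in\overline{b_iA}
\]
exist. We get $|y|^{1/2}=\sum_i c_i^*c_i\in J$. Since $y\in A|y|^{1/2}$ and $y^*\in|y|^{1/2}A$, the result follows.
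\end{proof}

In particular, a saturated ideal is self-adjoint, and it contains every positive element dominated by one of its positive elements. The next lemma is where splittings produce square-zero elements.

\begin{lma}
\label{lma:Split}
The following statements hold:
\begin{enumerate}
\item
If $h\in A$ is self-adjoint, then $\big(N(A)+\langle h_+\rangle\big)\cap\big(N(A)+\langle h_-\rangle\big)=N(A)$.
\item
Let $J$ be a saturated ideal containing $N(A)$, let $u\in A$ be unitary, and let $y\in A$ satisfy $uy+yu\in J$. Then $y\in J$.
\end{enumerate}
\end{lma}
\begin{proof}
If $p\in\overline{h_+Ah_+}$, $q\in\overline{h_-Ah_-}$ and $r\in A$, then $(prq)^2=0$. Thus $\langle h_+\rangle\langle h_-\rangle\subseteq N(A)$. For $x$ in the intersection in~(1), we obtain $x^*x\in N(A)$, and so $x\in N(A)$ by Lemma~\ref{lma:Saturated}.

To prove~(2), note that $y+uyu^*\in J$. Since $J$ is self-adjoint, the real and imaginary parts of $y$ satisfy the same condition. Let $h$ be either of them. Then
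\[
h_+^3
\leq h_+^3+h_+uh_+u^*h_+
= h_+(h+uhu^*)h_+ + (h_+uh_-)u^*h_+ .
\]
The right-hand side lies in $J$, because $h_+uh_-$ has square zero. Hence $h_+\in J$ by Lemma~\ref{lma:Saturated}. Replacing $h$ by $-h$, we get $h_-\in J$.
\end{proof}

\begin{ntn}
For $a\in A$ self-adjoint and $m\in A$, set
\[
\mathcal{K}(a,m):=\big\{\xi : ma^n\xi=0\text{ for all } n\geq0\big\}.
\]
This is the largest $a$-invariant subspace of $\ker m$. It is closed, and hence invariant under $C^*(1,a)$.
\end{ntn}

The integrals in the next proof are the classical solutions of Lyapunov's equation, and the computation of $uk_1k_2+k_1k_2u$ is an instance of the product rule for matrices with displacement structure; see \cite{KaiSay95}.

\begin{prp}
\label{prp:Hull}
Let $J$ be a saturated ideal containing $N(A)$, let $m\in J$, and let $a\in A$ be self-adjoint. Then $J$ contains every element of $A$ that vanishes on $\mathcal{K}(a,m)$.
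\end{prp}
\begin{proof}
The space $\mathcal{K}:=\mathcal{K}(a,m)$ is unchanged if we replace $m$ by $m^*m$, or $a$ by $\lambda a+\mu$ with $\lambda>0$ and $\mu\in\RR$. We may therefore assume that $m\geq0$ and that the spectrum of $a$ lies in $[\tfrac{\pi}{6},\tfrac{\pi}{3}]$. Set $u:=e^{ia}$, $z_1:=u$ and $z_2:=-iu$. The unitaries $z_1$ and $z_2$ have real part at least $\tfrac12$, so the integrals
\[
k_j:=\int_0^\infty e^{-tz_j}\,m\,e^{-tz_j^*}\,dt\in A_+,\qquad j=1,2,
\]
converge in norm. Integrating the derivative of the integrand gives $z_jk_j+k_jz_j^*=m$. Thus,
\[
uk_1+k_1u^*=m,\andSep uk_2-k_2u^*=im.
\]
Conjugating the second equality by $u^*$, we get $k_2u-u^*k_2=iu^*mu$. Therefore,
\[
uk_1k_2+k_1k_2u
=(uk_1+k_1u^*)k_2+k_1(k_2u-u^*k_2)
=mk_2+ik_1u^*mu\in J.
\]
By Lemma~\ref{lma:Split}(2), we have $k_1k_2\in J$.

In view of Lemma~\ref{lma:Saturated}, it remains to show that $\ker(k_1k_2)=\mathcal{K}$. We have
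\[
\langle k_j\xi,\xi\rangle=\int_0^\infty\big\|m^{1/2}e^{-tz_j^*}\xi\big\|^2\,dt.
\]
Hence $k_j\xi=0$ if and only if $me^{-tz_j^*}\xi=0$ for all $t\geq0$, that is, if and only if $m(u^*)^n\xi=0$ for all $n\geq0$. The power series of the logarithm about $e^{-i\pi/4}$ shows that $u^*$ and $a$ generate the same unital Banach algebra. It follows that $\ker k_1=\ker k_2=\mathcal{K}$. Finally, if $k_1k_2\xi=0$, then $k_2\xi$ lies in both $\mathcal{K}$ and $\mathcal{K}^\perp$, and so $\xi\in\mathcal{K}$.
\end{proof}

\begin{thm}
\label{thm:Ideal}
The commutator ideal of a \ca{} $A$ is equal to $N(A)$.
\end{thm}
\begin{proof}
If $x=v|x|$ has square zero, then $x=[v|x|^{1/2},|x|^{1/2}]$. Thus,
\begin{equation}
\label{eq:Easy}
V(A)\subseteq[A,A].
\end{equation}

Conversely, it suffices to show that $[a,b]\in N(A)$ for self-adjoint $a,b\in A$. Set $h:=[a,[a,b]]$, which is self-adjoint, and $\beta(t):=e^{ita}be^{-ita}$ for $t\in\RR$. Then
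\[
\beta'(0)=i[a,b],\andSep \beta''(t)=-e^{ita}he^{-ita}.
\]

Let $\xi\in\mathcal{K}(a,h_-)$. Since $h_-e^{-ita}\xi=0$, the bounded function $t\mapsto\langle\beta(t)\xi,\xi\rangle$ has second derivative $-\|h_+^{1/2}e^{-ita}\xi\|^2$. A bounded concave function on $\RR$ is constant, so $h_+e^{-ita}\xi=0$ for all $t$. Consequently, $\beta''(t)\xi=0$ for all $t$. The map $t\mapsto\beta(t)\xi$ is thus affine and bounded, which gives $[a,b]\xi=0$.

By Proposition~\ref{prp:Hull}, we have $[a,b]\in N(A)+\langle h_-\rangle$. The same argument for $-b$ gives $[a,b]\in N(A)+\langle h_+\rangle$. Now apply Lemma~\ref{lma:Split}(1).
\end{proof}

The second part of the next result extends Kaplansky's theorem to quotients by nonclosed ideals.

\begin{cor}
The commutator ideal of a \ca{} is semiprime. Every ring homomorphism from a \ca{} to a ring without nonzero square-zero elements has commutative image.
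\end{cor}
\begin{proof}
If $xAx\subseteq N(A)$, then $xx^*x\in N(A)$, and so $x\in N(A)$ by Lemma~\ref{lma:Saturated}. A homomorphism as in the statement vanishes on $V(A)$, and hence on $N(A)$.
\end{proof}

\section{Sums of square-zero elements form a Lie ideal}
\label{sec:Lie}

In this section, we prove that $[N(A),A]\subseteq V(A)$; see Theorem~\ref{thm:Lie}. Robert's argument in \cite[Section~4]{Rob16} uses square-zero elements that admit orthogonal left and right local units. In general there are no such local units, and we must deal with infinitely many spectral scales at once.

We begin with a well-known matrix computation; compare \cite{Mar10}.

\begin{lma}
\label{lma:Matrix}
Let $C$ be a not necessarily unital \ca{}, and let $B=M_2(C)$. Then $[B,B]\subseteq V(B)$.
\end{lma}
\begin{proof}
Matrices with zero diagonal belong to $V(B)$. For $p,q\in C$, the matrix
\[
\begin{pmatrix}pq&-p\\ qpq&-qp\end{pmatrix}
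\]
has square zero, so $\operatorname{diag}(pq,-qp)\in V(B)$. Since squares span $C$, we obtain $\operatorname{diag}(r,-r)\in V(B)$ for all $r\in C$. Hence every $z\in B$ agrees with $\operatorname{diag}(z_{11}+z_{22},0)$ modulo $V(B)$, and $\operatorname{diag}([p,q],0)\in V(B)$. If $z$ is a commutator, then $z_{11}+z_{22}\in[C,C]$, and so $z\in V(B)$.
\end{proof}

\begin{dfn}
Let $w\in A$ be self-adjoint. For $j\geq1$, let $P_j$ and $Q_j$ be the spectral projections of $|w|$ in $A^{**}$ for $[2^{-j},\infty)$ and $[0,2^{-j-1}]$, respectively. An element of $A$ is \emph{$w$-triangular} if it has the form $\sum_{j\geq1}y_j$ with $y_j\in A$ satisfying
\[
y_j=P_jy_jQ_j,\andSep\sum_{j\geq1}2^j\|y_j\|<\infty.
\]
\end{dfn}

The next proof uses Friedrichs' method of similar operators \cite{Fri65}.

\begin{lma}
\label{lma:Similar}
Let $w\in V(A)$ be self-adjoint. Then every $w$-triangular element belongs to $V(A)$.
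\end{lma}
\begin{proof}
Choose continuous functions $f_j\colon\RR\to[-2^j,2^j]$ with $f_j(t)=1/t$ for $|t|\geq2^{-j}$. For $z\in A$ with $z=P_jzQ_j$, we have $\|zw^n\|\leq2^{-(j+1)n}\|z\|$. Hence
\[
S_j(z):=\sum_{n\geq0}f_j(w)^{n+1}zw^n
\]
converges in $A$. Using that $wf_j(w)P_j=P_j$, we get
\[
[w,S_j(z)]=z,\quad S_j(z)=P_jS_j(z)Q_j,\andSep\|S_j(z)\|\leq2^{j+1}\|z\|.
\]

Let $y=\sum_jy_j$ be $w$-triangular. After scaling, we may assume that $\sum_j2^{j+2}\|y_j\|<1$. Since $P_i\leq P_j$ for $i\leq j$, we can recursively define
\[
t_j:=S_j\big((1+t_1+\ldots+t_{j-1})y_j\big).
\]
By induction, $\|t_j\|\leq2^{j+2}\|y_j\|$. Thus $g:=1+\sum_jt_j$ is invertible. For $i\geq j$ we have $Q_iP_j=0$, and so $t_iy_j=0$. It follows that
\[
wg-gw=\sum_j(1+t_1+\ldots+t_{j-1})y_j=\sum_jgy_j=gy.
\]
Hence $y=g^{-1}wg-w$. This lies in $V(A)$, since $V(A)$ is invariant under conjugation.
\end{proof}

\begin{prp}
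\label{prp:LieIdeal}
We have $[V(A),A]\subseteq V(A)$.
\end{prp}
\begin{proof}
Let $x=v|x|$ be a square-zero contraction. Set
\[
x_0:=v|x|^{1/5},\quad w:=x_0+x_0^*\in V(A),\andSep d:=|w|=|x|^{1/5}+|x^*|^{1/5}.
\]
Then $d$ is a contraction commuting with $x_0$, and $x=x_0d^4$. The algebra $B:=\overline{dAd}$ contains $x_0$. It is isomorphic to $M_2(\overline{|x|A|x|})$, by means of the map
\[
(c_{ij})\mapsto c_{11}+c_{12}v^*+vc_{21}+vc_{22}v^*.
\]

We claim that
\begin{equation}
\label{eq:Claim}
[z,d^2s]\in V(A)\quad\text{for all $s\in A$ and all $z\in B$ commuting with $d$.}
\end{equation}
Choose continuous functions $\varphi_j,\psi_j\colon[0,1]\to[0,1]$, for $j\geq1$, such that $\varphi_j$ vanishes outside $[2^{-j},2^{-j+2}]$, such that $\sum_j\varphi_j=1$ on $(0,1]$, and such that $\psi_j(0)=0$ and $\psi_j=1$ on $[2^{-j-1},1]$. Since $\|\varphi_j(d)d^2\|\leq4^{-j+2}$, we have $d^2s=y+b$, where
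\[
y:=\sum_j\varphi_j(d)d^2s\big(1-\psi_j(d)\big),\andSep
b:=\sum_j\varphi_j(d)d^2s\,\psi_j(d).
\]
Here $y$ is $w$-triangular and $b\in B$. Since $z$ commutes with all $P_j$ and $Q_j$, the element $[z,y]$ is also $w$-triangular, and it lies in $V(A)$ by Lemma~\ref{lma:Similar}. Further, $[z,b]\in V(A)$ by Lemma~\ref{lma:Matrix}. This proves \eqref{eq:Claim}.

Now let $t\in A$. Then
\[
[x,t]=[x_0d^2,d^2t]+[d^2,tx_0d^2]=[x_0d^2,d^2t]-[d^2,d^2x_0^*t^*]^*,
\]
and both terms belong to $V(A)$ by \eqref{eq:Claim}.
\end{proof}

The passage from $V(A)$ to $N(A)$ is a classical argument of Herstein \cite[Chapter~1]{Her69}.

\begin{thm}
\label{thm:Lie}
We have $[N(A),A]\subseteq V(A)$.
\end{thm}
\begin{proof}
Set $T:=\{t\in A:[t,A]\subseteq V(A)\}$. The identity $[st,a]=[s,ta]+[t,as]$ shows that $T$ is a subalgebra. By Proposition~\ref{prp:LieIdeal}, we have $[T,A]\subseteq V(A)\subseteq T$. For $s,t\in T$ and $a,b\in A$, it follows that
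\[
[s,t]a=[s,ta]-t[s,a]\in T,\andSep
b[s,t]a=\big[b,[s,t]a\big]+[s,t]ab\in T.
\]
Thus $T$ contains the ideal generated by $[V(A),V(A)]$. This ideal contains every square-zero element $x=v|x|$, since $x=[y,y^*]y$ for the square-zero element $y:=v|x|^{1/3}$. Hence $N(A)\subseteq T$.
\end{proof}

\section{Commutators as sums of square-zero elements}
\label{sec:Main}

In this section, we prove Theorem~A. After Theorem~\ref{thm:Lie}, what is missing is the inclusion $[A,A]\subseteq[A,N(A)]$. We obtain it by dividing the function $s-t$ by the increments of a very rough curve. The same phenomenon underlies Whitney's example of a function that is not constant on an arc of critical points \cite{Whi35}.

\begin{pgr}
\label{pgr:Tensor}
Let $\mathcal{P}$ be the projective tensor product of the Banach algebra $C([0,1])$ with itself. Since $C([0,1])$ has the approximation property, $\mathcal{P}$ is a Banach algebra of functions on $[0,1]^2$. It consists of the functions $\sum_nf_n(s)g_n(t)$ with $\sum_n\|f_n\|\|g_n\|<\infty$.

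Let $G\in C_c^\infty(\RR^n)$, and let $\eta\colon[0,1]\to\RR^n$ be continuous. With a suitably normalized Fourier transform, we have
\[
G\big(\eta(s)-\eta(t)\big)=\int_{\RR^n}\widehat{G}(\omega)\,e^{i\omega\cdot\eta(s)}e^{-i\omega\cdot\eta(t)}\,d\omega.
\]
This function therefore lies in $\mathcal{P}$ and has norm at most $\|\widehat{G}\|_1$, independently of $\eta$.

We also recall that there is a continuous map $\gamma\colon[0,1]\to\CC$ such that
\begin{equation}
\label{eq:Koch}
|\gamma(s)-\gamma(t)|\geq|s-t|^\alpha\quad\text{for all }s,t\in[0,1],
\end{equation}
where $\alpha=\log3/\log4<1$. One can take a multiple of the standard parametrization of the von Koch curve; see \cite[Section~4]{Ass83}. We fix such a map $\gamma$.
\end{pgr}

\begin{lma}
\label{lma:Koch}
There exists $F\in\mathcal{P}$ such that, for all $s,t\in[0,1]$,
\[
s-t=\big(\gamma(s)-\gamma(t)\big)F(s,t),\andSep F(t,t)=0.
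\]
\end{lma}
\begin{proof}
Choose $\psi\in C_c^\infty(\CC)$, supported in $\{\tfrac12\leq|z|\leq2\}$, with $\sum_{j\in\ZZ}\psi(2^jz)=1$ for $z\neq0$. Define $G\in C_c^\infty(\CC)$ by $G(z):=\psi(z)/z$ and $G(0):=0$. Choose $H\in C_c^\infty(\RR)$ with $H(r)=r$ for $|r|\leq2^{1/\alpha}$. For $j\in\ZZ$, set
\[
F_j(s,t):=2^{j-j/\alpha}\,G\big(2^j(\gamma(s)-\gamma(t))\big)\,H\big(2^{j/\alpha}(s-t)\big).
\]
By Paragraph~\ref{pgr:Tensor}, we have $\|F_j\|_{\mathcal{P}}\leq2^{j-j/\alpha}\|\widehat{G}\|_1\|\widehat{H}\|_1$. Since $\gamma$ is bounded, $F_j=0$ for all sufficiently negative $j$. As $\alpha<1$, the series $F:=\sum_jF_j$ converges in $\mathcal{P}$, and it vanishes on the diagonal.

If $G(2^j(\gamma(s)-\gamma(t)))\neq0$, then \eqref{eq:Koch} gives $2^{j/\alpha}|s-t|\leq2^{1/\alpha}$. Therefore,
\[
\big(\gamma(s)-\gamma(t)\big)F_j(s,t)=\psi\big(2^j(\gamma(s)-\gamma(t))\big)(s-t)
\]
for all $s,t$. Since $\gamma$ is injective, summing over $j$ gives the result.
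\end{proof}

\begin{prp}
\label{prp:Move}
Let $A$ be a unital \ca{}, let $a\in A$ be a positive contraction, and let $b\in A$. Then $[a,b]=[\gamma(a),z]$ for some $z\in N(A)$.
\end{prp}
\begin{proof}
There is a contractive homomorphism $\Phi$ from $\mathcal{P}$ to the bounded operators on $A$ given by $\Phi(f\otimes g)c=f(a)cg(a)$. Let $F=\sum_nf_n\otimes g_n$ be as in Lemma~\ref{lma:Koch}, and set $z:=\Phi(F)b$. Applying $\Phi$ to the first equality of that lemma, we obtain $[a,b]=[\gamma(a),z]$.

Let $\xi\in\mathcal{K}(a,[a,b])$. By induction, $ba^n\xi=a^nb\xi$ for all $n\geq0$, and hence $bg(a)\xi=g(a)b\xi$ for all $g\in C([0,1])$. Since $F$ vanishes on the diagonal, we get
\[
z\xi=\sum_nf_n(a)bg_n(a)\xi=\Big(\sum_nf_ng_n\Big)(a)\,b\xi=0.
\]
By Theorem~\ref{thm:Ideal}, we have $[a,b]\in N(A)$. Thus $z\in N(A)$ by Proposition~\ref{prp:Hull}.
\end{proof}

\begin{thm}
\label{thm:Main}
Every \ca{} $A$ satisfies $[A,A]=V(A)$. Moreover, there is a natural number $K$, independent of $A$, such that for all $a,b\in A$ there exist $x_1,\ldots,x_K\in C^*(a,b)$ with
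\[
[a,b]=x_1+\ldots+x_K,\quad x_j^2=0,\andSep\|x_j\|\leq\|a\|\|b\|.
\]
\end{thm}
\begin{proof}
For the first statement, we may assume that $A$ is unital. Since $A$ is spanned by its positive contractions, Proposition~\ref{prp:Move}, Theorem~\ref{thm:Lie} and \eqref{eq:Easy} give
\[
[A,A]\subseteq[A,N(A)]\subseteq V(A)\subseteq[A,A].
\]

Apply this to the universal (nonunital) \ca{} $D$ generated by two contractions $a_0$ and $b_0$. We obtain square-zero elements $y_1,\ldots,y_K\in D$ with sum $[a_0,b_0]$. After dividing each into equal parts and enlarging $K$, we may assume that they are contractions. Given nonzero $a,b\in A$, let $\pi\colon D\to C^*(a,b)$ be the ${}^*$-homomorphism with $\pi(a_0)=a/\|a\|$ and $\pi(b_0)=b/\|b\|$. Then $x_j:=\|a\|\|b\|\pi(y_j)$ are as required.
\end{proof}

\begin{cor}
Let $A$ be a \ca{}. Then the Lie algebra $[A,A]$ is perfect. Further, a not necessarily continuous linear functional on $A$ is tracial if and only if it vanishes on all square-zero elements.
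\end{cor}
\begin{proof}
If $x=v|x|$ has square zero and $y:=v|x|^{1/3}$, then $2x=[[y,y^*],y]$, and both $[y,y^*]$ and $y$ lie in $[A,A]$. Both statements now follow from Theorem~\ref{thm:Main}.
\end{proof}

We have made no attempt to compute $K$.

\begin{qst}
What is the least number of square-zero summands that suffices for every commutator in every \ca{}?
\end{qst}

\section{Commutator subgroups}

In this section, we pass from additive to multiplicative commutators and prove Theorem~B. Throughout, $A$ is a unital \ca{}. We treat two cases together: either $\Lg=A$ and $\Gamma=G_0(A)$, or $\Lg$ is the set of skew-adjoint elements and $\Gamma=U_0(A)$. In both cases, $\Gamma$ is generated by the exponentials of any neighborhood of $0$ in $\Lg$. We write $(g,h):=ghg^{-1}h^{-1}$.

Dynkin's form of the Baker--Campbell--Hausdorff series converges normally near zero; see \cite[Chapter~II, \S\S6--7]{Bou89}. Grouping its iterated brackets by their first letter, we have
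\begin{equation}
\label{eq:BCH}
\log(e^xe^y)=x+y+[x,R(x,y)]+[y,S(x,y)]
\end{equation}
for small $x,y\in\Lg$, where $R$ and $S$ are analytic $\Lg$-valued maps that vanish at $(0,0)$.

The next lemma is due to Rouvi\`ere \cite{Rou86}, and it was applied to \ca{s} in \cite{Rob19}. We include a proof of the version that we need.

\begin{lma}
\label{lma:Rouviere}
Let $x,y\in\Lg$. For every sufficiently small $t\in\RR$ there exist $g,h\in\Gamma$ such that $e^{t(x+y)}=(ge^{tx}g^{-1})(he^{ty}h^{-1})$.
\end{lma}
\begin{proof}
The map $Z(t,X,Y):=t^{-1}\log(e^{tX}e^{tY})$ is analytic near $(0,x,y)$, with $Z(0,X,Y)=X+Y$. By \eqref{eq:BCH}, we have
\[
Z-X-Y=[tX,R_1]+[tY,S_1]
\]
for the analytic maps $R_1:=t^{-1}R(tX,tY)$ and $S_1:=t^{-1}S(tX,tY)$. For small $t$, the operators $e^{-\ad tX}-1$ and $1-e^{\ad tY}$ differ from $\ad tX$ and $\ad tY$ by invertible factors that depend analytically on $(t,X,Y)$. Hence there are analytic $\Lg$-valued maps $P$ and $Q$ with
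\[
(e^{-\ad tX}-1)P+(1-e^{\ad tY})Q+X+Y=e^{-\ad tX}Z.
\]

For small $t$, solve $X'=[P,X]$ and $Y'=[Q,Y]$ with $X(0)=x$ and $Y(0)=y$. Then $X=gxg^{-1}$ and $Y=hyh^{-1}$, where $g(t),h(t)\in\Gamma$ solve $g'=Pg$ and $h'=Qh$ with $g(0)=h(0)=1$. For $M(t):=e^{tX}e^{tY}$, the left-hand side of the last display is $e^{-tX}M'e^{-tY}$. Thus $M'=ZM$. On the other hand, $M=e^{tZ}$ gives $M'=ZM+D\exp_{tZ}(tZ')$. Since the differential of the exponential map is injective near zero, $Z$ is constant along the solution. Therefore $M(t)=e^{t(x+y)}$.
\end{proof}

\begin{thm}
\label{thm:Groups}
The commutator subgroup of $G_0(A)$ is generated by $\{1+x:x^2=0\}$, and that of $U_0(A)$ is generated by $\{e^{x-x^*}:x^2=0\}$. Both commutator subgroups are perfect.
\end{thm}
\begin{proof}
Let $E$ be the subgroup of $\Gamma$ generated by the respective set. It is normal. By Lemma~\ref{lma:Rouviere}, the set of $c\in\Lg$ such that $e^{tc}\in E$ for all $t\in\RR$ is closed under addition. By Theorem~\ref{thm:Main}, every $c\in[A,A]$ is a sum of square-zero elements $x_j$, and if $c$ is skew-adjoint, then $c=\tfrac12\sum_j(x_j-x_j^*)$. Thus, in both cases,
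\begin{equation}
\label{eq:Exp}
e^c\in E\quad\text{for all }c\in[A,A]\cap\Lg.
\end{equation}
For small $x,y\in\Lg$, three applications of \eqref{eq:BCH} show that the logarithm of $(e^x,e^y)$ lies in $[A,A]\cap\Lg$. Hence $\Gamma/E$ is abelian, that is, $(\Gamma,\Gamma)\subseteq E$. It remains to show that the generators of $E$ lie in $(E,E)$. Let $x=v|x|$ have square zero.

In the invertible case, define $f(t):=t/(e^{2\sqrt t}-1)$ for $t>0$ and $f(0):=0$, and set
\[
z:=vf(|x|),\andSep c:=|x^*|^{1/2}-|x|^{1/2}=\big[v|x|^{1/4},|x|^{1/4}v^*\big].
\]
Then $z^2=xz=0$ and $e^cze^{-c}=z+x$. Thus $1+x=(e^c,1+z)$, which lies in $(E,E)$ by \eqref{eq:Exp}.

In the unitary case, set $\sigma:=e_{21}-e_{12}\in\mathfrak{su}(2)$, and choose $\sigma_1,\sigma_2\in\mathfrak{su}(2)$ with $[\sigma_1,\sigma_2]=\sigma$. For small $s$, we have $(e^{s\sigma_1},e^{s\sigma_2})=\exp(s^2W(s))$ for an analytic path $W$ in $\mathfrak{su}(2)$ with $W(0)=\sigma$. Since $\mathrm{SU}(2)$ acts transitively on the spheres of $\mathfrak{su}(2)$, there is a continuous path $k$ in $\mathrm{SU}(2)$ with $k(s)W(s)k(s)^*=\|W(s)\|\sigma$. The map $s\mapsto s^2\|W(s)\|$ is strictly increasing for small $s\geq0$, so it has a continuous inverse $t\mapsto s(t)$ on some interval $[0,\delta]$. Set
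\[
c_j(t):=s(t)\,k(s(t))\,\sigma_j\,k(s(t))^*,\qquad j=1,2.
\]
Then $(e^{c_1(t)},e^{c_2(t)})=e^{t\sigma}$. The elements $c_j\in C_0((0,\delta],M_2)$ are skew-adjoint and have trace zero, so they are sums of commutators.

Since $e^{x-x^*}=(e^{(x-x^*)/n})^n$, we may assume that $\|x\|\leq\delta$. There is then a ${}^*$-homomorphism $\pi\colon C_0((0,\delta],M_2)\to A$ that sends $t\mapsto te_{21}$ to $x$. By \eqref{eq:Exp}, we get $e^{x-x^*}=(e^{\pi(c_1)},e^{\pi(c_2)})\in(E,E)$.
\end{proof}

\section{Finitely generated C*-algebras}

By Theorem~\ref{thm:Ideal}, the commutator ideal is saturated. In this section, we combine this fact with one more weighted sum to prove Theorem~C, and we give an application to characters of products.

\begin{thm}
\label{thm:Closed}
Let $A$ be a \ca{} that is generated, as a \ca{}, by finitely many elements. Then its commutator ideal is closed.
\end{thm}
\begin{proof}
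We may assume that $A$ is unital and generated by a self-adjoint set of unitaries $\{u_1,\ldots,u_n\}$. Set
\[
m:=\sum_{i,j}[u_i,u_j]^*[u_i,u_j],\quad
\Theta(x):=\frac1n\sum_iu_i^*xu_i,\andSep
k:=\sum_{l\geq0}2^{-l}\Theta^l(m).
\]
Then $k=m+\tfrac12\Theta(k)$, and so $k=2m+(\Theta(k)-k)$. Since $\Theta(k)-k$ is a sum of commutators, Theorem~\ref{thm:Ideal} gives $k\in N(A)$.

The kernel of $k$ consists of the vectors $\xi$ such that $mw\xi=0$ for every word $w$ in $u_1,\ldots,u_n$, including the empty word. It is therefore invariant under $A$, and the restrictions of the $u_i$ to it commute. Hence every element in the closure of the commutator ideal vanishes on $\ker k$. By Lemma~\ref{lma:Saturated}, every such element lies in $N(A)$.
\end{proof}

\begin{cor}
\label{cor:Product}
Let $n\geq1$, and let $(A_k)_{k\geq1}$ be a sequence of unital \ca{s} without characters, each generated by $n$ elements. Then $\prod_kA_k$ has no characters.
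\end{cor}
\begin{proof}
Choose contractions $a_{k,1},\ldots,a_{k,n}$ that generate $A_k$. The $c_0$-direct sum $B:=\bigoplus_kA_k$ is generated by $e:=(\tfrac1k1_{A_k})_k$ and the $n$ elements $(\tfrac1ka_{k,i})_k$. Since $B$ has no characters, its commutator ideal is dense. By Theorems~\ref{thm:Ideal} and~\ref{thm:Closed}, we get $e\in N(B)$. Hence there is a number $L$ such that, in every $A_k$, we can write $1=\sum_{i=1}^Lr_ix_is_i$ with square-zero elements $x_i=v_i|x_i|$.

Fix $k$. The column $(x_is_i)_i$ is left invertible, so $\sum_is_i^*|x_i|^2s_i$ is invertible. Choose $\varepsilon>0$ such that $q:=\sum_is_i^*(|x_i|-\varepsilon)_+^2s_i$ is invertible, and set
\[
d_i:=(|x_i|-\varepsilon)_+s_iq^{-1/2},\andSep y_i:=v_i\min\{|x_i|/\varepsilon,1\}.
\]
These are contractions with $y_i^2=0$ and $\sum_{i=1}^Ld_i^*y_i^*y_id_i=\sum_{i=1}^Ld_i^*d_i=1$. Letting $k$ vary, we obtain elements of $\prod_kA_k$ that satisfy the same relations. Since characters vanish on square-zero elements, the product has none.
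\end{proof}

\begin{rmk}
Robert and R{\o}rdam \cite{RobRor13} constructed simple, unital, infinite-dimensional \ca{s} $A_k$ whose product has a character. By the proof of Corollary~\ref{cor:Product}, the commutator ideal of $\bigoplus_kA_k$ is dense and proper. Thus finite generation cannot be omitted from Theorem~\ref{thm:Closed}. It also follows that there is no common finite bound for the numbers of generators of these algebras. This should be compared with the simple, separable \ca{} of Elliott, Li and Niu \cite{ELN26} that is not singly generated.
\end{rmk}

\end{document}
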